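\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\add}{\operatorname{add}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
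\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\tA}{\widetilde{\mathcal A}}

\begin{document}

\title[Stability spaces in ranks two and three]{Contractibility of stability spaces holds in rank two and fails in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of stability conditions of a triangulated category is a geometric realization of the mutation theory of its hearts. We determine the ranks of the Grothendieck group for which the components of this space are always contractible. In rank two we show that the hearts of finite length, up to shift, are the edges of a forest, and that every component is contractible. This applies to the silting theory of any finite dimensional algebra with two simple modules. In rank three we construct noncommutative projective curves whose stability spaces have a component with arbitrarily large first Betti number. These curves arise from the gluing construction of gentle orders, when more than two vertices are allowed to be identified.
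\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Silting mutation \cite{AI12} replaces one indecomposable summand of a silting object by another. For a finite dimensional algebra, silting objects correspond to bounded t-structures whose heart has finite length, and mutation corresponds to tilting the heart at a simple object \cite{KY14}. For gentle algebras, Chang and Schroll \cite{CS23} realize this operation on a marked surface, as the exchange of one graded arc in a dissection. The same surfaces describe spaces of stability conditions in terms of flat structures \cite{HKK17}.

A general triangulated category $\cD$ has no surface model, but it still has Bridgeland's space of stability conditions $\Stab(\cD)$ \cite{Br07}. This is a complex manifold whose dimension is the rank of $K_0(\cD)$. Mutations give paths in it, and relations between mutations give loops. Bridgeland asked whether such spaces are always contractible \cite[Remark 3.4]{Br09}. Here we consider this question for each connected component.

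The answer is positive for silting-discrete algebras and for components of finite type \cite{PSZ18,QW18}. Beyond finite type, much of the evidence comes from small dimension. In dimension two it includes smooth projective curves \cite{Ok06,Ma07}, the Calabi-Yau categories of type $A_2$ \cite{BQS20} and the Kronecker quivers \cite{DK19}. In dimension three it includes the acyclic triangular quiver \cite{DK16} and the principal components for the projective plane \cite{Li17} and for K3 surfaces of Picard rank one \cite{BB17}. For curves and K3 surfaces the numerical Grothendieck group is used. Recently Chen, Huang, Qiu and Yu \cite{CHQY26} obtained non-contractible stability spaces from strata of differentials in genus one.

In this paper we find the exact dimension at which contractibility breaks down. We always work with the whole Grothendieck group, and some restriction of this kind is needed. Indeed, take the product of three copies of $D^b(\CC)$, and only allow central charges with $Z(S_3)=Z(S_1)+Z(S_2)$ on the three simple objects. The resulting space is
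\begin{equation}\tag{$*$}\label{eq:pants}
\{(w_1,w_2,w_3)\in\CC^3: e^{w_3}=e^{w_1}+e^{w_2}\}.
\end{equation}
It is the product of $\CC$ with the universal abelian cover of a thrice-punctured sphere, so it is not simply connected. But here the relation between the classes is imposed by hand and says nothing about the category.

We now state our results. The first needs no assumption on $\cD$ other than on its Grothendieck group.

\begin{introtheorem}[Theorem \ref{thm:ranktwo}, Corollary \ref{cor:silting}]\label{thm:A}
Let $\cD$ be a triangulated category with $K_0(\cD)\cong\ZZ^2$. Then every component of $\Stab(\cD)$ is contractible. More precisely, $\Stab(\cD)$ is homotopy equivalent to a forest whose edges are the hearts of finite length up to shift.

If $\cD$ is the bounded derived category of a finite dimensional algebra with two simple modules, then the edges are the basic silting objects up to shift, and mutation takes an edge to an adjacent edge.
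\end{introtheorem}

Our main result is that this fails in the very next rank.

\begin{introtheorem}[Proposition \ref{prop:K0}, Theorem \ref{thm:main}]\label{thm:B}
For every $m\geq1$ there is a coherent sheaf of algebras $\cA$ on $\PP^1_\CC$ such that the Hom-finite triangulated category $\cD=D^b(\coh\cA)$ satisfies the following.
\begin{enumerate}
\item $K_0(\cD)\cong\ZZ^3$.
\item Some component of $\Stab(\cD)$ has first Betti number at least $m$.
\end{enumerate}
\end{introtheorem}

Thus all components of $\Stab(\cD)$ are contractible for all $\cD$ with $K_0(\cD)\cong\ZZ^n$ if and only if $n\leq2$ (Corollary \ref{cor:sharp}). We know of no earlier non-contractible example with $K_0(\cD)\cong\ZZ^3$. Our examples are curves, and we do not obtain a finite dimensional algebra. Whether contractibility holds for all algebras with three simple modules remains open.

The idea of the construction is to make the relation in \eqref{eq:pants} hold in $K_0(\cD)$. The local structure of the gentle noncommutative curves of Burban and Drozd \cite{BD18} is obtained from oriented cycles by identifying vertices in pairs. We identify many vertices at once, which gives a B\"ackstr\"om order in the sense of \cite{RR79}. Each cycle has the class of a general point of the curve, so the cycles impose linear relations between the simple sheaves. We arrange that $[F]=[S_1]+[S_2]$ for three simple sheaves which are far apart in the quiver, while the sheaves between them have very large classes. The mutations at $S_1$ and $S_2$ then commute for a long time. A heart in which both have been shifted an odd number of times carries no central charge of the standard form, and we prove that the loop around such a heart is essential.

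Two further ideas have earlier sources. The proof of Theorem \ref{thm:A} follows an extreme cohomology object along a sequence of tilts, in the spirit of Brav and Thomas \cite{BT11}. The paths in the proof of Theorem \ref{thm:B} rotate an object of very small mass, as for spherical objects in \cite{BB17}. A general theory of such objects, with a study of two-dimensional stability spaces, is given in \cite{BPPW22}. We give direct proofs of what we need.

The paper is organised as follows. Section \ref{sec:prelim} collects background on hearts and stability conditions, and Section \ref{sec:two} treats rank two. In Section \ref{sec:curve} we construct the curves. In Section \ref{sec:mutation} we study mutation of their hearts, and in Section \ref{sec:loops} we realize these mutations as paths and prove Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cD$ is an essentially small triangulated category such that $\Lambda=K_0(\cD)$ is free of finite rank. We fix a Euclidean norm on $\Lambda_\RR$. Modules are right modules, and arrows are composed from left to right. We write $\mathcal X*\mathcal Y$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

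\subsection{Hearts and tilts}
A \emph{heart} is the heart of a bounded t-structure. If $(\cT,\cF)$ is a torsion pair in a heart $\cG$, then $\cF[1]*\cT$ is a heart, called a \emph{tilt} of $\cG$. Every heart contained in $\cG[1]*\cG$ arises in this way \cite[Lemma 1.1.2]{Po07}.

A homomorphism $Z\colon\Lambda\to\CC$ is a \emph{stability function} on a heart if it maps every non-zero object to $\{\rho e^{i\pi\phi}:\rho>0,\ 0<\phi\leq1\}$.

\begin{lemma}\label{lem:unique}
If $Z$ is a stability function on two tilts $\cH_1$ and $\cH_2$ of the same heart, then $\cH_1=\cH_2$.
\end{lemma}
\begin{proof}
Write $\cH_i=\cF_i[1]*\cT_i$. Let $X\in\cT_1$ and let $Y$ be its maximal quotient in $\cF_2$. Then $Y\in\cH_1$ and $Y[1]\in\cH_2$, which forces $Y=0$. Hence $\cT_1\subseteq\cT_2$, and the converse holds by symmetry.
\end{proof}

\subsection{Stability conditions}
A \emph{stability condition} $\sigma=(\cH,Z)$ is a heart with a stability function which has Harder-Narasimhan (HN) filtrations and the \emph{support property}. The latter means that $\|E\|\leq C|Z(E)|$ for some constant $C$ and all semistable $E$. HN filtrations exist whenever $\cH$ is noetherian and $\Im Z$ has discrete image \cite[Proposition 4.10]{MS17}.

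For an interval $I$, let $\cP(I)$ consist of the objects whose HN factors have phases in $I$, so that $\cH=\cP(0,1]$. Each $\cP(\psi,\psi+1]$ is a heart, and each $\cP(\phi)$ is an abelian category of finite length.

By \cite{Br07}, the map $\sigma\mapsto Z$ is a local homeomorphism from $\Stab(\cD)$ to $\Hom(\Lambda,\CC)$. When $\sigma'$ tends to $\sigma$, the largest and smallest HN phases of non-zero objects converge uniformly. The universal cover $G$ of $\mathrm{GL}_2^+(\RR)$ acts on $\Stab(\cD)$. It preserves the semistable objects and relabels their phases by increasing maps which commute with $\phi\mapsto\phi+1$. Its subgroup $\CC$ acts by rotation and rescaling.

\begin{theorem}[{\cite[Proposition A.5]{BMS16}}]\label{thm:deform}
Let $\sigma=(\cH,Z)\in\Stab(\cD)$ and let $Q$ be a quadratic form on $\Lambda_\RR$ with $Q(E)\geq0$ for all $\sigma$-semistable $E$. Let $Z_t$ be a path in $\Hom(\Lambda,\CC)$ starting at $Z$, such that $Q$ is negative definite on $\ker Z_t\subseteq\Lambda_\RR$ for all $t$. Then $Z_t$ lifts to a path in $\Stab(\cD)$ starting at $\sigma$.
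\end{theorem}

\begin{lemma}\label{lem:constant}
Let $\sigma_t=(\cH_t,Z_t)$ be a continuous family of stability conditions over a connected space. Suppose that $\cH_t=\cH$ for one $t$, and that every $Z_t$ is a stability function on $\cH$. Then $\cH_t=\cH$ for all $t$.
\end{lemma}
\begin{proof}
If $t'$ is close to $t$, then $\cH_t$ and $\cH_{t'}$ are both tilts of $\cP_t(-\frac12,\frac12]$. If one of them is $\cH$, then so is the other by Lemma \ref{lem:unique}. Thus the condition $\cH_t=\cH$ is open and closed.
\end{proof}

\section{Categories of rank two}\label{sec:two}

In this section $\Lambda\cong\ZZ^2$. We first describe $\Stab(\cD)$ by a graph, and then show that this graph has no cycles.

\subsection{The graph of hearts}
Fix an orientation of $\Lambda_\RR$ and regard $Z$ as a real linear map $\Lambda_\RR\to\CC$. Since $Z\neq0$ for every stability condition, the locus $W$ where $\det Z=0$ is a closed smooth real hypersurface. It is co-oriented by the sign of $\det Z$. On the complement of $W$ the group $G$ acts freely with open orbits. So the components of the complement are $G$-orbits, and they are contractible.

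If $\sigma\in W$, all phases lie in one coset $\phi+\ZZ$. Then $\cH=\cP(\phi)$ is a heart of finite length. Its simple objects give a basis of $\Lambda$, so there are exactly two of them.

Conversely, let $\cH$ be a heart of finite length. Any choice of central charges in the open upper half plane for its two simple objects defines a stability condition, and these form an open subset of $\Stab(\cD)$. Let $W_\cH$ be the union of the $\CC$-orbits of those for which the two phases agree. Then $W_\cH\cong\CC\times\RR$ is a component of $W$, and $W_\cH=W_{\cH'}$ if and only if $\cH'$ is a shift of $\cH$. The two sides of $W_\cH$ are distinguished by which simple object has the larger phase.

\begin{definition}
Let $\Gamma(\cD)$ be the graph whose vertices are the $G$-orbits in $\Stab(\cD)\setminus W$ and whose edges are the components of $W$. Each edge joins the orbits on its two sides.
\end{definition}

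The components of $W$ and of its complement are contractible, so a tubular neighbourhood of $W$ gives a homotopy equivalence $\Stab(\cD)\simeq\Gamma(\cD)$. The sign of $\det Z$ shows that $\Gamma(\cD)$ has no loops.

We also note the following. If $\sigma$ lies in an orbit adjacent to $W_\cH$, then $\cH=\cP(\psi,\psi+1]$ for some $\psi$. Moreover, the HN phases of all objects of $\cH$ lie between the phases of its two simple objects.

\subsection{Contractibility}

\begin{theorem}\label{thm:ranktwo}
The graph $\Gamma(\cD)$ is a forest. In particular, every component of $\Stab(\cD)$ is contractible.
\end{theorem}
\begin{proof}
Suppose that $W_1,\dots,W_q,W_{q+1}=W_1$ are the successive edges of a cycle, and let $O_j$ be the vertex between $W_j$ and $W_{j+1}$. Choose a heart $\cH_1$ representing $W_1$. Given $\cH_j$, take a stability condition in $O_j$ with $\cH_j=\cP(0,1]$, and represent $W_{j+1}$ by $\cH_{j+1}=\cP(\psi,\psi+1]$ with $0\leq\psi<1$. Then $\cH_{j+1}$ is the tilt of $\cH_j$ at
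\[
\cT_j=\cP(\psi,1],\qquad \cF_j=\cP(0,\psi].
\]
Both classes are non-zero, since $W_{j+1}\neq W_j$. For the corresponding t-structures we have $\cD_{j+1}^{\leq0}\subsetneq\cD_j^{\leq0}$ and $\cD_{j+1}^{\geq0}\supseteq\cD_j^{\geq0}$. Hence $\cH_{q+1}=\cH_1[s]$ with $s\geq1$.

Let $A_j$ be the simple object of $\cH_j$ which has the larger phase in $O_j$, where $O_{q+1}=O_1$. Then $A_j\in\cT_j$, and the other simple object of $\cH_j$ lies in $\cF_j$. The orbits $O_j$ and $O_{j+1}$ are on opposite sides of $W_{j+1}$. So in $O_j$ the object $A_{j+1}$ has the smallest phase occurring in $\cH_{j+1}$, and therefore $A_{j+1}\in\cT_j$. Its simple quotients in $\cH_j$ lie in $\cT_j$ as well. This gives an epimorphism
\begin{equation}\label{eq:epi}
A_{j+1}\twoheadrightarrow A_j\quad\text{in }\cH_j.
\end{equation}

We claim that $\Hom(A_j,A_1)\neq0$ for all $j$. This is clear for $j=1$. Since $A_1\in\cD_j^{\geq0}$, we have $\Hom(X,A_1)=\Hom(X,H^0_j(A_1))$ for $X\in\cH_j$, where $H^0_j$ is cohomology with respect to $\cH_j$. A non-zero map $A_j\to H^0_j(A_1)$ is a monomorphism. Its composition with \eqref{eq:epi} is non-zero, and the claim follows by induction.

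For $j=q+1$ we obtain $\Hom(\cH_1[s],\cH_1)\neq0$ with $s\geq1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:silting}
Let $A$ be a finite dimensional algebra with two simple modules. Then the basic silting objects of $K^b(\operatorname{proj}A)$, up to shift, are the edges of the forest $\Gamma(D^b(A))$. Silting objects related by an irreducible mutation give edges with a common vertex.
\end{corollary}
\begin{proof}
By \cite{KY14}, basic silting objects correspond bijectively to hearts of finite length. Two of them are related by an irreducible mutation when one heart is the tilt of the other at the torsion-free class of objects filtered by a simple object $S$. On the side of $W_\cH$ where $S$ has the smaller phase $\psi$, this tilt is $\cP(\psi,\psi+1]$. So both edges are adjacent to the orbit on that side.
\end{proof}

\section{A noncommutative curve of rank three}\label{sec:curve}

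From now on the base field is $\CC$. Fix $m\geq1$, and put
\[
\ell=2m,\qquad N=(2\ell+4)^{\ell}+1,\qquad n=2+4\ell N.
\]

\subsection{The quiver}
Consider the letters $1,2,f,u_1,\dots,u_\ell$, with weights
\[
n_1=n_2=1,\qquad n_f=2,\qquad n_{u_t}=2N.
\]
Let $P=u_1u_2\cdots u_\ell$, and define $\ell+2$ words by
\[
w_0=P\,1\,P\,2,\qquad
w_{t+1}=P\,u_1\cdots u_t\,f^{\,1+N(\ell-t)}\quad(0\leq t\leq\ell).
\]
Each word has total weight $n$. Regard each word as an oriented cycle, with an arrow from every position to the next. Let $\mathsf Q$ be the quiver obtained from these cycles by identifying all positions which carry the same letter. Every arrow of $\mathsf Q$ has a \emph{successor}, namely the next arrow of its cycle.

\begin{lemma}\label{lem:paths}
Let $i\in\{1,2\}$ and $1\leq j\leq\ell$. Every path of length $j$ in $\mathsf Q$ which ends at $i$ starts at $u_{\ell+1-j}$. There are fewer than $N$ such paths.
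\end{lemma}
\begin{proof}
The only arrow ending at $i$ starts at $u_\ell$. For $t\geq2$, all arrows ending at $u_t$ start at $u_{t-1}$, and each word contributes at most two of them.
\end{proof}

\subsection{The order}
Let $C$ be an irreducible nodal plane cubic with function field $K$. Choose distinct smooth points $p_0,\dots,p_{\ell+1}$. We call all other closed points of $C$, including the node, \emph{ordinary}. By Riemann-Roch there is a finite morphism $\pi\colon C\to\PP^1$ whose set of poles is $\{p_0,\dots,p_{\ell+1}\}$.

Let $\tA\subseteq\Mat_n(\cO_C)$ be the sheaf of matrices whose value at each $p_j$ is block upper triangular. The block sizes at $p_j$ are the weights of the successive letters of $w_j$. Taking diagonal blocks gives a surjection
\[
\tA\longrightarrow\widetilde R=\prod_j\ \prod_{\text{positions of }w_j}\Mat_{n_a}(\CC),
\]
where $a$ is the letter in the given position. Denote the kernel by $J$. Through $\pi_*$ we regard $\tA$ as a sheaf of algebras on $\PP^1$.

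\begin{definition}
Let $R=\prod_a\Mat_{n_a}(\CC)$, with one factor for each letter, embedded diagonally in $\widetilde R$. We define $\cA\subseteq\tA$ to be the preimage of $R$, and we put $\cD=D^b(\coh\cA)$.
\end{definition}

Since $\pi(p_j)=\infty$ for all $j$, the sheaf $\cA$ is a coherent $\cO_{\PP^1}$-algebra. Hence $\coh\cA$ is noetherian and $\cD$ is Hom-finite. The generic stalk of $\cA$ is $\Mat_n(K)$. The \emph{rank} $r(E)$ of a sheaf is the length of its generic stalk over this algebra. Let $\cD_0\subseteq\cD$ consist of the complexes whose cohomology sheaves have finite length.

Let $L=\cO_C^{\,n}$ be the module of row vectors, which has rank one. The simple sheaves are $X_p=\CC(p)\otimes L$ for ordinary $p$, together with one sheaf $X_a$ for each letter $a$. The simple $\tA$-module at any position with letter $a$ restricts to $X_a$. We write
\[
S_1=X_1,\qquad S_2=X_2,\qquad s_i=[S_i].
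\]

\begin{proposition}\label{prop:K0}
The group $\Lambda=K_0(\cD)$ is free with basis $[L],s_1,s_2$. We have
\[
[X_f]=s_1+s_2,\qquad [X_{u_t}]=N(s_1+s_2),
\]
and $[X_p]=\delta:=(1+2\ell N)(s_1+s_2)$ for every ordinary $p$.
\end{proposition}
\begin{proof}
The quotient of $\coh\cA$ by the sheaves of finite length is the category of finite $\Mat_n(K)$-modules. The localization sequence \cite{Qu73} therefore reads
\[
K^\times\xrightarrow{\ \partial\ }K_0(\cD_0)\longrightarrow K_0(\cD)\xrightarrow{\ r\ }\ZZ\longrightarrow0 .
\]
Computing $\partial$ on $L$ gives, up to sign, $\partial g=\sum_{p\in C}\operatorname{ord}_p(g)[\CC(p)\otimes L]$. Here $[\CC(p_j)\otimes L]$ is the sum of the $[X_a]$ over the positions of $w_j$. Since $C$ is rational, every zero-cycle of degree zero is principal. So the relations say precisely that all the sheaves $\CC(p)\otimes L$ have the same class $\delta$.

Comparing $w_0$ with $w_{\ell+1}$ gives $[X_f]=s_1+s_2$. Comparing $w_t$ with $w_{t+1}$ for $1\leq t\leq\ell$ gives $[X_{u_t}]=N[X_f]$. The remaining relations determine the classes $[X_p]$. Hence $\operatorname{coker}\partial$ is free on $s_1,s_2$.
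\end{proof}

In particular, for a coherent sheaf $V$ on $C$ we have
\begin{equation}\label{eq:VL}
[V\otimes L]=\operatorname{rk}(V)[L]+\chi(V)\delta .
\end{equation}

\subsection{Extensions}
Let $\cL$ be the class of torsion-free $\tA$-modules of rank one, regarded as $\cA$-modules.

\begin{lemma}\label{lem:ext}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item For a simple sheaf $X$, the number $\sum_{j=1}^{\ell}\dim\Ext^j(X,S_i)$ is less than $N$. It is zero unless $X=X_{u_t}$ for some $t$.
\item If $V$ is a torsion-free sheaf on $C$, then $\Ext^j(V\otimes L,S_i)=0$ for $j<\ell$.
\item For each $j$, the dimension of $\Ext^j(M,S_i)$ is bounded for $M\in\cL$. The classes of the objects of $\cL$ lie in finitely many cosets of $\ZZ\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extensions with values in $S_i$ can be computed over the completed stalk of $\cA$ at $\infty$. The completed stalk of $\tA$ is Morita equivalent to the product of the completed path algebras of the cycles $w_j$. Passing to $\cA$ keeps the radical and identifies the vertices with equal letters. So the completed stalk of $\cA$ is Morita equivalent to the completed path algebra $B$ of $\mathsf Q$, with the relations $\alpha\beta=0$ whenever $\beta$ is not the successor of $\alpha$.

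The radical of $e_aB$ is the direct sum of the modules $\alpha B$, over the arrows $\alpha$ starting at $a$. If $\alpha$ ends at $b$, the kernel of $e_bB\to\alpha B$ is the direct sum of the $\beta B$, over the arrows $\beta$ starting at $b$ other than the successor of $\alpha$. This describes the minimal projective resolutions. It follows that $\dim\Ext^j(X_b,S_i)$ and $\dim\Ext^j(\alpha B,S_i)$ are both at most the number of paths of length $j$ from $b$ to $i$. Now (1) follows from Lemma \ref{lem:paths}.

The completed stalk of $M\in\cL$ corresponds to a sum of modules $\alpha B$, with one arrow $\alpha$ from each cycle. This gives the first assertion of (3). For $M=L$ these arrows end at $u_1$, the first letter of every word. There is no path of length less than $\ell$ from $u_1$ to $i$. Since $V$ is free near each $p_j$, we obtain (2).

Finally, the lattices of rank one at $p_j$ form a single periodic chain. So every $M\in\cL$ contains a subsheaf $V\otimes L$ of rank one, with quotient of bounded length supported at the $p_j$. The last assertion follows from \eqref{eq:VL}.
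\end{proof}

\section{Mutation of hearts on the curve}\label{sec:mutation}

In this section we mutate $\coh\cA$ repeatedly at $S_1$ and $S_2$. We first isolate the properties which are preserved.

\subsection{Hearts of curve type}
For a heart $\cH\subseteq\cD$ put $\cH^0=\cH\cap\cD_0$. We call $E\in\cH$ \emph{torsion-free} if $\Hom(\cH^0,E)=0$.

\begin{definition}
A heart $\cH$ is \emph{of curve type} if the following hold.
\begin{enumerate}
\item[(C1)] We have $r\geq0$ on $\cH$, with equality exactly on $\cH^0$. The category $\cH^0$ has finite length and generates $\cD_0$. Its simple objects have finitely many classes in $\Lambda$ and include the $X_p$ with $p$ ordinary.
\item[(C2)] Every object of $\cH$ has a subobject in $\cH^0$ with torsion-free quotient.
\item[(C3)] There are a constant $c$ and a finite set $\Phi$ of shifts of simple sheaves such that every torsion-free $E\in\cH$ is an iterated extension of at most $c\,r(E)$ objects of $\Phi\cup\cL$.
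\end{enumerate}
\end{definition}

By Lemma \ref{lem:ext}(3), condition (C3) gives constants $c'$ and $c_j$ such that every torsion-free $E\in\cH$ satisfies
\begin{equation}\label{eq:bounds}
\operatorname{dist}([E],\RR\delta)\leq c'\,r(E),\qquad
\dim\Hom(E,S_i[j])\leq c_j\,r(E).
\end{equation}

\begin{lemma}\label{lem:coh}
The heart $\coh\cA$ is of curve type.
\end{lemma}
\begin{proof}
Only (C3) needs an argument. A torsion-free sheaf $E$ embeds in its generic stalk, where $EJ\subseteq E\subseteq E\tA$. The sheaf $EJ$ is a torsion-free $\tA$-module, so it is filtered by $r(E)$ objects of $\cL$. The quotient $E\tA/EJ$ has length $(\ell+2)r(E)$, with composition factors among the $X_a$.
\end{proof}

Let $\cH$ be of curve type and let $S$ be a simple object of $\cH$ which is a shift of $S_1$ or $S_2$. Put ${}^\perp S=\{X\in\cH:\Hom(X,S)=0\}$. Since $\Ext^1(S,S)=0$ and $\cD$ is Hom-finite, $({}^\perp S,\add S)$ is a torsion pair. We call the tilt
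\[
\mu_S\cH=(\add S[1])*{}^\perp S
\]
the \emph{mutation} of $\cH$ at $S$. For a simple object $X\not\cong S$ of $\cH^0$, define $X'$ by the universal extension
\begin{equation}\label{eq:univ}
0\to S^{\,e}\to X'\to X\to0,\qquad e=\dim\Ext^1(X,S).
\end{equation}
The description of simple objects in the next lemma is the usual mutation rule for simple-minded collections \cite{KY14}.

\begin{lemma}\label{lem:mutation}
The heart $\cH'=\mu_S\cH$ is of curve type. The simple objects of $\cH'^{\,0}$ are $S[1]$ and the objects $X'$.
\end{lemma}
\begin{proof}
(C1) The assertion about $r$ follows from the definition of $\cH'$. The long exact sequence of $\cH$-cohomology shows that $S[1]$ is simple.

By construction $\Hom(X',S)=\Ext^1(X',S)=0$. Let $A$ be a non-zero subobject of $X'$ in $\cH'$. Then $A\in{}^\perp S$, and the kernel of $A\to X'$ in $\cH$ lies in $\add S$. The image is non-zero and lies in ${}^\perp S$, so it surjects onto $X$. The cokernel then lies in $\add S$, so it is zero. Since $\Ext^1(X',S)=0$, the kernel is a summand of $A$, so it is zero too. Thus $X'$ is simple.

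The objects whose $\cH'$-cohomologies are filtered by $S[1]$ and the $X'$ form a triangulated subcategory. It contains all simple objects of $\cH^0$, so it equals $\cD_0$. Hence $\cH'^{\,0}$ has finite length with the stated simple objects. We have $X_p'=X_p$ for ordinary $p$. There are only finitely many other simple objects, because they give a basis of $K_0(\cD_0)$ modulo the classes $[X_p]$. This proves (C1).

(C2) After factoring out a subobject in $\add S[1]$, we may start with $T\in{}^\perp S$. Let $T_0$ be its maximal subobject in $\cH^0$, and let $T_1$ be the maximal subobject of $T_0$ in ${}^\perp S$. The sequence $0\to T_1\to T\to T/T_1\to0$ is exact in both hearts. The maximal subobject of $T/T_1$ in $\cH^0$ lies in $\add S$. So $T/T_1$ receives no non-zero map from $S[1]$ or from $\cH^0\cap{}^\perp S$, and it is torsion-free in $\cH'$.

(C3) Let $E$ be torsion-free in $\cH'$. By the preceding paragraph, $E\in{}^\perp S$ and there is an exact sequence $0\to S^a\to E\to\overline E\to0$ with $\overline E$ torsion-free in $\cH$. As $\Hom(E,S)=0$, we have $a\leq\dim\Ext^1(\overline E,S)$. By \eqref{eq:bounds} for $\cH$, this is at most a constant times $r(E)$. So (C3) holds after adding $S$ to $\Phi$.
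\end{proof}

\subsection{A grid of mutations}
Let $\cD^{\leq0}$ be the standard aisle. For $\nu=(\nu_1,\nu_2)\in\{0,\dots,\ell\}^2$ put
\[
\cU_\nu=\{X\in\cD^{\leq0}:\Hom(X,S_i[j])=0\text{ for }i=1,2\text{ and }0\leq j<\nu_i\}.
\]
We write $\mathbf e_1,\mathbf e_2$ for the unit vectors of $\ZZ^2$.

\begin{proposition}\label{prop:grid}
Each $\cU_\nu$ is the aisle of a bounded t-structure whose heart $\cH_\nu$ is of curve type. Moreover:
\begin{enumerate}
\item $S_1[\nu_1]$ and $S_2[\nu_2]$ are simple in $\cH_\nu$, and $\cH_{\nu+\mathbf e_i}=\mu_{S_i[\nu_i]}\cH_\nu$ for $\nu_i<\ell$.
\item Every other simple object of $\cH_\nu^0$ has class $as_1+bs_2$ with $a,b>0$.
\item For a torsion-free sheaf $V$ on $C$, the sheaf $V\otimes L$ is a torsion-free object of $\cH_\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\nu_1+\nu_2$, starting from Lemma \ref{lem:coh}. Let $\nu_i<\ell$ and $S=S_i[\nu_i]$. The aisle of $\mu_S\cH_\nu$ is $\{X\in\cU_\nu:\Hom(X,S)=0\}$, which is $\cU_{\nu+\mathbf e_i}$. For $j\neq i$, Lemma \ref{lem:ext}(1) gives
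\[
\Ext^1(S_j[\nu_j],S)=\Ext^{1+\nu_i-\nu_j}(S_j,S_i)=0.
\]
So the first assertion and (1) follow from Lemma \ref{lem:mutation}.

(2) By \eqref{eq:univ}, every other simple object $X_\nu$ of $\cH_\nu^0$ comes from a simple sheaf $X\not\cong S_1,S_2$. It is an iterated extension of one copy of $X$ and of objects $S_j[t]$ with $j\in\{1,2\}$ and $0\leq t<\nu_j$. For these objects Lemma \ref{lem:ext}(1) gives $\Ext^1(S_j[t],S_i[\nu_i])=0$ when $\nu_i<\ell$. Hence mutation at $S_i[\nu_i]$ changes $[X_\nu]$ by $\pm e s_i$, where $e\leq\dim\Ext^{\nu_i+1}(X,S_i)$.

By Lemma \ref{lem:ext}(1) again, the classes of $X_f$ and $X_p$ never change. Each coefficient of $[X_{u_t}]=Ns_1+Ns_2$ changes in total by less than $N$. This proves (2).

(3) By Lemma \ref{lem:ext}(2) we have $V\otimes L\in\cU_\nu$. Since $\cU_\nu\subseteq\cD^{\leq0}$, we also have $\Hom(\cU_\nu[1],V\otimes L)=0$. So $V\otimes L\in\cH_\nu$. It receives no non-zero map from $\cD_0\cap\cD^{\leq0}$, which contains $\cH_\nu^0$.
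\end{proof}

\section{Loops in the space of stability conditions}\label{sec:loops}

We now attach a set of stability conditions to each point of the grid and a path to each suitable edge. The resulting loops are detected by intersecting them with closed hypersurfaces.

\subsection{Stability conditions on the mutated hearts}
Let $D_\nu\subseteq\Hom(\Lambda,\RR)$ be the set of linear forms which are positive on all simple objects of $\cH_\nu^0$. It is an open convex cone. By Proposition \ref{prop:grid}, it is empty exactly when $\nu_1$ and $\nu_2$ are both odd. When both are even, it is given by $d(s_1)>0$ and $d(s_2)>0$.

\begin{lemma}\label{lem:stab}
For $d\in D_\nu$, the pair $\sigma(\nu,d)=(\cH_\nu,-d+ir)$ is a stability condition. It depends continuously on $d$, and its set of phases is dense in $\RR$.
\end{lemma}
\begin{proof}
By (C1), $-d+ir$ is a stability function. The ranks in an ascending chain of subobjects are eventually constant, so (C1) and (C2) show that $\cH_\nu$ is noetherian. Hence HN filtrations exist.

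On $\cH_\nu^0$ the support property holds because the simple objects have finitely many classes. A semistable object of positive rank is torsion-free. For such objects the support property follows from \eqref{eq:bounds} and $d(\delta)>0$. Continuity follows by applying Lemma \ref{lem:constant} to a local lift of $d\mapsto-d+ir$.

By \cite{BK06}, for every $\mu\in\mathbb Q$ there is a semistable torsion-free sheaf $V$ on $C$ with $\chi(V)/\operatorname{rk}(V)=\mu$. Let $E$ be a non-zero subobject of $V\otimes L$ in $\cH_\nu$. At the generic point it agrees with $V'\otimes L$ for a saturated subsheaf $V'\subseteq V$. By Proposition \ref{prop:grid}(3), the sequence
\[
0\to V'\otimes L\to V\otimes L\to(V/V')\otimes L\to0
\]
is exact in $\cH_\nu$ and its last term is torsion-free. So $E\subseteq V'\otimes L$ with quotient in $\cH_\nu^0$. By \eqref{eq:VL},
\[
\frac{d(E)}{r(E)}\leq d(L)+\frac{\chi(V')}{\operatorname{rk}(V')}\,d(\delta)\leq d(L)+\mu\,d(\delta).
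\]
Thus $V\otimes L$ is semistable of slope $d(L)+\mu\,d(\delta)$. These slopes are dense.
\end{proof}

\begin{definition}
Let $\Sigma_\nu$ be the union of the $G$-orbits of the $\sigma(\nu,d)$ with $d\in D_\nu$.
\end{definition}

The set $\Sigma_\nu$ is path connected if it is non-empty. Each of its elements is a $\CC$-translate of some $\sigma(\nu,d)$, because $D_\nu$ is stable under positive rescaling and under adding multiples of $r$. On $\Sigma_\nu$ the objects $S_1[\nu_1]$, $S_2[\nu_2]$ and $X_p$ are stable of the same phase. Therefore the sets $\Sigma_\nu$ are pairwise disjoint, and they lie in the zero locus of
\[
\omega\colon\Stab(\cD)\to\RR,\qquad \omega(\cH,Z)=\Im\bigl(Z(s_1)\overline{Z(s_2)}\bigr).
\]

\begin{proposition}\label{prop:wall}
If $\nu_1$ and $\nu_2$ are even, then $\Sigma_\nu$ is a closed smooth real hypersurface without boundary in $\Stab(\cD)$, co-oriented by $\omega$.
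\end{proposition}
\begin{proof}
The central charges $e^z(-d+ir)$ with $z\in\CC$ and $d\in D_\nu$ form an open subset of the locus $\omega=0$ in $\Hom(\Lambda,\CC)$. On this subset $\omega$ is a submersion, since $Z(s_2)\neq0$. By Lemma \ref{lem:stab}, $\Sigma_\nu$ therefore coincides with $\{\omega=0\}$ near each of its points. It remains to prove that $\Sigma_\nu$ is closed.

Suppose that $\sigma_k\in\Sigma_\nu$ converges to $\sigma$. The mass and phase of $S_1$ converge. So after acting by a convergent sequence in $\CC$, we may assume that $S_1[\nu_1]$ has mass $1$ and phase $1$ for all $k$. Then
\[
\sigma_k=(\cH_\nu,-d_k+iy_kr),\qquad d_k\in D_\nu,\quad y_k>0,
\]
with $d_k\to d$ and $y_k\to y\geq0$. Both objects $S_i[\nu_i]$ are $\sigma$-semistable of phase $1$. Hence $d(s_1),d(s_2)>0$, that is, $d\in D_\nu$. If $y>0$, then $\sigma\in\Sigma_\nu$ by continuity.

If $y=0$, then all phases of $\sigma$ are integers. By Lemma \ref{lem:stab}, each $\sigma_k$ has a semistable object with phase in $(\frac14,\frac34)$. For large $k$ the HN phases of this object with respect to $\sigma$ lie in $(0,1)$, which is impossible.
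\end{proof}

\subsection{Mutation as a path}

\begin{proposition}\label{prop:path}
Let $\{i,j\}=\{1,2\}$. Suppose that $\nu_i<\ell$ and that $\nu_j$ is even, and put $S=S_i[\nu_i]$. Then there is a path in $\Stab(\cD)$ from $\Sigma_\nu$ to $\Sigma_{\nu+\mathbf e_i}$ whose interior points satisfy
\[
\Im\bigl(Z(S)\overline{Z(s_j)}\bigr)<0.
\]
\end{proposition}
\begin{proof}
Write $\cH=\cH_\nu$ and $\cH'=\mu_S\cH$. The classes $[L],[S],s_j$ form a basis of $\Lambda$. Let $r,\lambda,d_0$ be the dual basis, and put $Z_*=-d_0+ir$. By Proposition \ref{prop:grid}, $d_0$ is positive on all simple objects of $\cH^0$ and of $\cH'^{\,0}$, except $S$ and $S[1]$. In particular $d_0(\delta)>0$. By \eqref{eq:bounds} there is a constant $C_1$ with
\begin{equation}\label{eq:C1}
\|E\|\leq C_1|Z_*(E)|\quad\text{for all torsion-free }E\in\cH.
\end{equation}
Fix $\varepsilon>0$ so small that $3\varepsilon C_1\|\lambda\|<1$ and
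\[
d:=d_0+\varepsilon\lambda\in D_\nu,\qquad d':=d_0-\varepsilon\lambda\in D_{\nu+\mathbf e_i}.
\]
Let $\sigma=\sigma(\nu,d)$ and $\sigma'=\sigma(\nu+\mathbf e_i,d')$, with slicings $\cP$ and $\cP'$.

Let $0<\eta<1$, to be chosen small, and put $x=r+\eta d$. Define $\alpha\in(0,\frac12)$ by $\tan\pi\alpha=\eta$. Applying a shear to $\sigma$ gives the stability condition
\[
\sigma_1=(\cK,-d+ix)\in\Sigma_\nu,\qquad \cK=\cP(\alpha,1+\alpha].
\]
We join $\sigma_1$ to $\sigma'$ in three steps.

\smallskip
\emph{Step 1: deforming the real part of $\sigma_1$.} For $-1\leq t\leq1$ let
\[
Z_t=-(d_0+t\varepsilon\lambda)+ix,
\]
and consider the quadratic form
\[
Q(v)=C_1^2|Z_*(v)|^2-\|v\|^2+C_2\,x(v)^2,\qquad C_2>0.
\]
It is non-negative on torsion-free objects of $\cH$ by \eqref{eq:C1}. On $\cH^0$ we have $x=\eta d$, and this is bounded below by a positive multiple of the norm. So for large $C_2$ the form $Q$ is non-negative on all semistable objects of $\sigma$, which are also those of $\sigma_1$.

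If $v\in\ker Z_t$, then $d_0(v)=-t\varepsilon\lambda(v)$ and $r(v)=-\eta(1-t)\varepsilon\lambda(v)$. Thus $|Z_*(v)|\leq3\varepsilon\|\lambda\|\,\|v\|$, and $Q$ is negative definite on $\ker Z_t$. By Theorem \ref{thm:deform}, $Z_t$ lifts to a path $\sigma_t$ through $\sigma_1$.

A non-zero object $E\in\cK$ with $x(E)=0$ is $\sigma_1$-semistable. Hence $Q(E)\geq0$ and $Z_t(E)\neq0$ for all $t$, so $Z_t(E)<0$ by continuity. Thus every $Z_t$ is a stability function on $\cK$. Lemma \ref{lem:constant} now gives
\[
\sigma_{-1}=(\cK,-d'+ix).
\]

\smallskip
\emph{Step 2: deforming the imaginary part of $\sigma'$.} For small $\eta$ there is a path $\tau_s$, $0\leq s\leq\eta$, with $\tau_0=\sigma'$ and central charges $-d'+i(r+sd)$. We may assume that the heart of $\tau_\eta$ is a tilt of $\cG=\cP'(-\frac12,\frac12]$.

\smallskip
\emph{Step 3: the two paths meet.} The stability conditions $\tau_\eta$ and $\sigma_{-1}$ have the same central charge. By Lemma \ref{lem:unique}, they are equal if $\cK$ is a tilt of $\cG$. We show that this holds for small $\eta$.

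Since ${}^\perp S\subseteq\cH'$ and $S\in\cP'(0)$, we have $\cH\subseteq\cP'[0,1]$. The heart $\cK$ is the extension closure of $\cP(\alpha,1]$ and $\cP(0,\alpha][1]$. So it suffices to prove that
\begin{equation}\label{eq:low}
\cP(0,\alpha]\subseteq\cP'[0,\tfrac12).
\end{equation}
As $d(\delta)$ and $d'(\delta)$ are positive, \eqref{eq:bounds} lets us choose $\eta$ so small that
\begin{equation}\label{eq:sign}
d(I)\leq-r(I)/\eta\quad\Longrightarrow\quad d'(I)<0
\end{equation}
for every non-zero torsion-free $I\in\cH$.

Let $E\in\cP(0,\alpha]$ and let $E_1$ be its maximal subobject in ${}^\perp S$. Then $E/E_1\in\add S\subseteq\cP'(0)$. If $E_1\neq0$, let $A$ be its HN factor of largest $\sigma'$-phase, which is a subobject of $E_1$ in $\cH'$. Taking $\cH$-cohomology shows that $A\in{}^\perp S$ and gives an exact sequence
\[
0\to S^a\to A\to I\to0
\]
in $\cH$ with $0\neq I\subseteq E$. The object $I$ is torsion-free and has $\sigma$-phase at most $\alpha$, that is, $d(I)\leq-r(I)/\eta$. By \eqref{eq:sign} we get $d'(A)=d'(I)-a\varepsilon<0$. So the $\sigma'$-phase of $A$ is less than $\frac12$. This proves \eqref{eq:low}, and hence $\sigma_{-1}=\tau_\eta$.

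\smallskip
The required path follows $\sigma_t$ from $t=1$ to $t=-1$, and then $\tau_s$ from $s=\eta$ to $s=0$. On these two pieces $\Im(Z(S)\overline{Z(s_j)})$ equals $\varepsilon\eta(t-1)$ and $-2\varepsilon s$ respectively.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The component of $\Stab(\cD)$ containing $\Sigma_{(0,0)}$ has first Betti number at least $m$.
\end{theorem}
\begin{proof}
For $0\leq a<m$, consider the boundary of the square $[2a,2a+2]^2$ in the grid. It consists of eight unit edges, and along each of them the constant coordinate is even. Proposition \ref{prop:path} gives a path for each edge. Joining consecutive paths inside the sets $\Sigma_\nu$, we obtain a loop $\gamma_a$. Consecutive squares share a corner, so all these loops lie in the component containing $\Sigma_{(0,0)}$.

For $0\leq b<m$, Proposition \ref{prop:wall} shows that intersection with $\Sigma_{(2b,2b)}$ defines a class $\xi_b\in H^1(\Stab(\cD),\ZZ)$. The function $\omega$ does not vanish in the interior of any of the eight paths, and the sets $\Sigma_\nu$ are disjoint. Hence $\gamma_a$ meets $\Sigma_{(2b,2b)}$ only if $b=a$ or $b=a+1$.

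For $b=a$ it meets this hypersurface in a single arc. At one end of the arc the loop continues along the path mutating $S_1[2a]$, where $\omega<0$. At the other end it continues along the path mutating $S_2[2a]$, where $\omega>0$. So $\xi_a(\gamma_a)=\pm1$.

The matrix $(\xi_b(\gamma_a))$ is therefore triangular with diagonal entries $\pm1$. Thus $\gamma_0,\dots,\gamma_{m-1}$ are linearly independent in homology.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $k\geq1$. All components of $\Stab(\cD)$ are contractible for every triangulated category $\cD$ with $K_0(\cD)\cong\ZZ^k$ if and only if $k\leq2$.
\end{corollary}
\begin{proof}
For $k=1$ the components are free $\CC$-orbits, and the case $k=2$ is Theorem \ref{thm:ranktwo}. For $k\geq3$ take the product of the category in Theorem \ref{thm:main} with $k-3$ copies of $D^b(\CC)$. This multiplies the stability space by $\CC^{k-3}$.
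\end{proof}

\begin{remark}
The class $\xi_b$ exists because $\Sigma_{(2b,2b)}$ has no boundary. This was deduced from the density of phases, which prevents the hypersurface from ending at a heart of finite length. An example with three simple modules would need the same phenomenon inside the derived category of a finite dimensional algebra. We do not know whether it occurs there.
\end{remark}

\end{document}
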